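\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\im{\operatorname{Im}}
\title{On the inverse problem of Bank--Laine theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine all values that can be taken simultaneously by the order and the lower order of a transcendental entire function $A$ and by the exponents of convergence of the zeros of two linearly independent solutions of $w''+Aw=0$. When the product of the two solutions has finite order, we also describe all possible rates of growth of $A$ and of this product on a logarithmic scale.

AMS 2020 Subj. Class: 34M10, 34M05, 30D15.
\end{abstract}

\section{Introduction and results}

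The oscillation theory of the equation
\begin{equation}\label{DE}
w''+Aw=0
\end{equation}
with a transcendental entire coefficient, begun by Bank and Laine \cite{BL0,BL}, compares the growth of $A$ with the number of zeros of the solutions. We write $\rho(f)$, $\mu(f)$ and $\lambda(f)$ for the order, the lower order and the exponent of convergence of the zeros of an entire function~$f$. Throughout, $w_1$ and $w_2$ are linearly independent solutions of \eqref{DE} and $E=w_1w_2$, so that $\lambda(E)=\max\{\lambda(w_1),\lambda(w_2)\}$.

There are two classical restrictions on these quantities. By the work of Bank and Laine, $\lambda(E)<\rho(A)$ is possible only if $\rho(A)$ is an integer or infinite. The second restriction is that $\lambda(E)=\infty$ if $\rho(A)\leq\frac12$, while
\begin{equation}\label{rossi}
\frac1{\rho(A)}+\frac1{\lambda(E)}\leq 2
\end{equation}
if $\frac12<\rho(A)<1$. This is due to Bank and Laine, Rossi \cite{Ros} and Shen \cite{Shen}, and Huang \cite{Huang} showed that $\rho(A)$ may be replaced here by $\mu(A)$.

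The Bank--Laine conjecture predicted that $\lambda(E)=\infty$ for every $A$ of finite non-integer order. Bergweiler and Eremenko \cite{BE1} disproved it with examples in which $\lambda(E)=\rho(A)$, for a countable dense set of orders in $(1,\infty)$. In \cite{BE2} they obtained, for every positive integer $N$ and every order $\rho(A)\in(N/2,N)$, examples with
\begin{equation}\label{curves}
\frac N{\rho(A)}+\frac N{\lambda(E)}=2.
\end{equation}
Thus \eqref{rossi} is sharp. In all these examples one solution has no zeros. Zhang \cite{Z1,Z2} prescribed the smaller of the two exponents in the case \eqref{curves}. He also realized all pairs of exponents in $[0,N]$ with $\rho(A)=N$, and all pairs $\lambda(w_1)<\lambda(w_2)=\infty$ with $N/2<\rho(A)<N$. It is mentioned in \cite{Z2}, without proof, that there are also examples for which the left side of \eqref{curves} is less than~$2$. As far as we know, the pairs $(\rho(A),\lambda(E))$ with $\rho(A)\le\lambda(E)<\infty$ for which a construction has appeared lie on countably many curves.

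We give the complete list of possibilities. An entire function is called real if it is real on~$\R$, and $1/0=\infty$.

\begin{theorem}\label{thm1}
Let $0\leq\mu\leq\rho\leq\infty$ and $0\leq\lambda_1\leq\lambda_2\leq\infty$. A transcendental entire function $A$ and linearly independent solutions $w_1,w_2$ of \eqref{DE} with
$$\mu(A)=\mu,\quad\rho(A)=\rho,\quad\lambda(w_1)=\lambda_1,\quad\lambda(w_2)=\lambda_2$$
exist if and only if at least one of the following conditions holds:
\begin{itemize}
\item[\rm(a)] $\rho\leq\lambda_2<\infty$ and $1/\mu+1/\lambda_2\leq2$;
\item[\rm(b)] $\mu=\rho\in\{1,2,3,\dots\}\cup\{\infty\}$;
\item[\rm(c)] $\lambda_2=\infty$.
\end{itemize}
The functions $A$, $w_1$ and $w_2$ can be taken real, with $w_j$ free of zeros if $\lambda_j=0$.
\end{theorem}

The necessity is essentially contained in the results quoted above; the point is that there are no further restrictions.

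The main case (a) follows from a theorem which prescribes the growth at all scales. We use the notation of Nevanlinna theory \cite{GO} and put
$$\tau_f(t)=\log^+T(e^t,f),\qquad \nu_f(t)=\log^+n(e^t,0,f).$$
For non-decreasing functions $\varphi_1,\varphi_2$ we write $\varphi_1\preceq\varphi_2$ if for every $\varepsilon>0$ we have
$$\varphi_1(t)\leq\varphi_2((1+\varepsilon)t)+\varepsilon t\quad\text{for large }t,$$
and $\varphi_1\approx\varphi_2$ if $\varphi_1\preceq\varphi_2\preceq\varphi_1$. This equivalence relation preserves the upper and lower limits of $\varphi(t)/t$. We call a pair of locally absolutely continuous functions $\alpha,\beta\colon[0,\infty)\to[0,\infty)$ \emph{admissible} if $\alpha\leq\beta$, if $\beta(t)=O(t)$ as $t\to\infty$, and if almost everywhere
\begin{equation}\label{adm}
\alpha'>0,\quad\beta'>0\quad\text{and}\quad\frac1{\alpha'}+\frac1{\beta'}\leq2 .
\end{equation}

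\begin{theorem}\label{thm2}
{\rm(i)} If $A$ is transcendental and $E$ has finite order, then $\tau_A\approx\alpha$ and $\tau_E\approx\beta$ for some admissible pair $(\alpha,\beta)$.

{\rm(ii)} Conversely, let $(\alpha,\beta)$ be admissible and let $\nu$ be a non-decreasing function with $0\leq\nu\leq\beta$. Then there are a real transcendental entire function $A$ and real linearly independent solutions $w_1,w_2$ of \eqref{DE} such that
$$\tau_A\approx\alpha,\qquad\tau_E\approx\nu_{w_2}\approx\beta,\qquad\nu_{w_1}\approx\nu .$$
If $\nu=0$, then $w_1$ can be taken free of zeros.
\end{theorem}

We shall use the following standard facts; see \cite{BE1} or \cite[Chapters 5, 6]{Laine}. We may assume that $w_1w_2'-w_1'w_2=1$. Then $F=w_2/w_1$ is locally univalent, its Schwarzian derivative is $2A$, and $E=F/F'$ satisfies
\begin{equation}\label{B}
4A=-2\frac{E''}{E}+\left(\frac{E'}{E}\right)^2-\frac1{E^2}.
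\end{equation}
Every locally univalent meromorphic function $F$ in the plane arises in this way, with $w_1=(F')^{-1/2}$ and $w_2=Fw_1$. So we have to produce such functions with given numbers of zeros and poles.

The idea of obtaining $F$ by gluing is taken from \cite{BE1,BE2}, and our Riemann surfaces belong to the class described by line complexes in \cite[\S2.2]{BE2}. We cut these surfaces into different pieces, however. We start with $\exp e^z$ and insert strips on which the function is $1+e^z$ or its reciprocal. This is the operation known as grafting in the theory of projective structures; cf.\ \cite{Goldman}. It avoids the asymptotics of Taylor polynomials and Pad\'e approximants of the exponential function needed in \cite{BE2,Z1,Z2}. The uniformizing map is then estimated by the length--area method, using a comparison map which is allowed to collapse segments. Strict inequality in \eqref{adm} is produced by letting the opening of a sector oscillate. Case (c) of Theorem~\ref{thm1}, which includes the orders $\rho\leq\frac12$, rests on a different idea, namely Stieltjes' description of zeros as charges in equilibrium \cite[\S6.7]{Szego}.

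\section{Proof of Theorem \ref{thm2}}

The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Growth estimates}

Let $f$ be either $F$ or a non-trivial solution of \eqref{DE}. The lemma on the logarithmic derivative gives $T(r,A)=O(\log^+T(2r,f)+\log r)$. By Gronwall's inequality every solution satisfies $\log M(r,w)\leq r(1+M(r,A))+O(1)$, and so $\log^+T(r,f)=O(T(2r,A)+\log r)$. Hence
\begin{equation}\label{hyper}
\tau_A\approx\log^+\tau_f,
\end{equation}
and $f$ has finite order if and only if $A$ is a polynomial. As $1/E=F'/F$, we also obtain
\begin{equation}\label{TE}
N(r,1/E)-O(1)\leq T(r,E)\leq N(r,1/E)+O(T(4r,A)+\log r).
\end{equation}
Finally, \eqref{B} shows that
\begin{equation}\label{TA}
T(r,A)\leq2T(r,E)+O(\log r)\quad\text{if }\rho(E)<\infty.
\end{equation}

\subsection{Proof of part (i)}

We localize the argument of Rossi \cite{Ros}. For an entire function $f$, let $\theta_f(t)$ be the angular measure of the set where $|z|=e^t$ and $|f(z)|>1$, with $\theta_f(t)=\infty$ if this is the whole circle. Tsuji's estimate of harmonic measure \cite[Theorem III.67]{Tsuji} gives
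\begin{equation}\label{tsuji}
\log\log M(e^{t''},f)-\log\log M(e^{t'},f)+C_0\geq\pi\int_{t'+1}^{t''-1}\frac{dt}{\theta_f(t)}
\end{equation}
whenever $M(e^{t'},f)>1$ and $t''>t'+2$, with an absolute constant $C_0>0$.

By \eqref{TA}, $E$ is transcendental. As it has finite order, there are a positive integer $d$ and a set $\mathcal E$ of finite measure such that $|E'/E|^2+|E''/E|\leq|z|^d$ when $t=\log|z|$ is positive and not in $\mathcal E$; see \cite[Corollary~2]{Gund}. Put $B=\delta z^{-d}(A-P)$, where $P$ is the Taylor polynomial of $A$ of degree $d-1$. If $\delta>0$ is small, then by \eqref{B} the sets $\{|B|>1\}$ and $\{|E|>1\}$ have no common point on these circles. Both sets meet every large circle. So $\theta_B(t)+\theta_E(t)\leq2\pi$ for large $t\notin\mathcal E$.

Let $a(t)=\log\log M(e^t,B)$ and $b(t)=\log\log M(e^t,E)$. Then $a\approx\tau_A$ and $b\approx\tau_E$, and both functions are $O(t)$. The set $J_n=[n^2+1,(n+1)^2-1]\setminus\mathcal E$ has measure $|J_n|\sim2n$. For a large $n_0$ we define continuous functions $\alpha_1,\beta_1$, equal to $t$ on $[0,n_0^2]$, by giving them the slopes
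$$\alpha_1'=\frac{a((n+1)^2)-a(n^2)+C_0}{|J_n|},\qquad\beta_1'=\frac{b((n+1)^2)-b(n^2)+C_0}{|J_n|}$$
on $[n^2,(n+1)^2]$ for $n\geq n_0$. By \eqref{tsuji} and the Cauchy--Schwarz inequality,
$$\frac1{\alpha_1'}+\frac1{\beta_1'}\leq\frac1{\pi|J_n|}\int_{J_n}(\theta_B+\theta_E)\,dt\leq2 .$$
Moreover $\alpha_1(n^2)=a(n^2)+o(n^2)$, so that $\alpha_1\approx\tau_A$. Likewise $\beta_1\approx\tau_E$, and $\alpha_1\preceq\beta_1$ by \eqref{TA}. Since \eqref{adm} is symmetric, $\alpha=\min\{\alpha_1,\beta_1\}$ and $\beta=\max\{\alpha_1,\beta_1\}$ have the required properties.

\subsection{Reduction of part (ii) to the case of equality}

\begin{lemma}\label{lem1}
Let $(\alpha_0,\beta_0)$ be admissible. There is a continuous, piecewise linear function $\omega\colon\R\to(0,\pi)$, equal to $\pi/2$ on $(-\infty,0]$, such that
\begin{equation}\label{ab}
\alpha(t)=\int_0^t\frac{\pi}{2\omega}\qquad\text{and}\qquad\beta(t)=\int_0^t\frac{\pi}{2(\pi-\omega)}
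\end{equation}
satisfy $\alpha\approx\alpha_0$ and $\beta\approx\beta_0$. In addition $|\omega'|\leq\pi$ and, as $t\to\infty$,
\begin{equation}\label{reg}
\beta(t)-\alpha(t)\geq\sqrt t,\qquad\alpha'(t)+\beta'(t)=O(t),\qquad\int_0^t(\omega')^2=o(t).
\end{equation}
\end{lemma}

\begin{proof}
Adding $t^{2/3}$ to $\beta_0$, we may assume that $\beta_0-\alpha_0\geq t^{2/3}$. Let $a_n,b_n$ be the mean values of $\alpha_0',\beta_0'$ on $[n^2,(n+1)^2]$, $n\geq0$. By convexity $1/a_n+1/b_n\leq2$. This means that the polynomial $x^2-(a_n+b_n)x+(a_n+b_n)/2$ is non-positive at $x=a_n$. Hence its roots $\gamma_n^\pm$ satisfy
$$0<\gamma_n^-\leq a_n\leq\gamma_n^+,\qquad\gamma_n^-+\gamma_n^+=a_n+b_n,\qquad1/\gamma_n^-+1/\gamma_n^+=2 .$$
So there are continuous functions $\alpha_1,\beta_1$ which agree with $\alpha_0,\beta_0$ at the squares and have the slopes $(\gamma_n^-,\gamma_n^+)$ on an initial part of $[n^2,(n+1)^2]$ and $(\gamma_n^+,\gamma_n^-)$ on the remaining part. Clearly $\alpha_1\approx\alpha_0$ and $\beta_1\approx\beta_0$. The difference $\beta_1-\alpha_1$ is concave on $[n^2,(n+1)^2]$ and thus at least $n^{4/3}$ there.

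Put $\omega_1=\pi/(2\alpha_1')$ for $t>0$ and $\omega_1=\pi/2$ for $t\leq0$. Then $\pi-\omega_1=\pi/(2\beta_1')$ for $t>0$. Let $\omega(t)=\int_{t-1}^t\omega_1$, so that $|\omega'|\leq\pi$. On $[n^2,(n+1)^2]$, $n\ge1$, we have $\alpha',\beta'\leq\max\{\gamma_{n-1}^+,\gamma_n^+\}$, and outside a subset of measure at most $3$ we have $\omega=\omega_1$ and $\omega'=0$. From $\sum_{k\leq n}(2k+1)\gamma_k^+=O(n^2)$ we obtain $\sum_{k\leq n}\gamma_k^+=O(n)$ by partial summation. Therefore $\alpha=\alpha_1+O(\sqrt t)$ and $\beta=\beta_1+O(\sqrt t)$, and all assertions follow.
\end{proof}

For the rest of this section $\alpha$ and $\beta$ are given by \eqref{ab}. Thus $\alpha',\beta'>\frac12$, both functions are $O(t)$, and $\nu\preceq\beta$.

Let $H\colon\R\to\R$ be the odd diffeomorphism defined by $H(e^{\alpha(t)})=e^{\beta(t)}$, and put
$$\eta=H^{-1},\qquad\ell(y)=\log^+\frac{H(y)}y,\qquad h_j=e^{\ell(2\pi j)}.$$
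For $|y|\leq1$ we have $H(y)=y$ and $\ell(y)=0$. For large $y=e^{\alpha(t)}$ the quotient $yH'(y)/H(y)=\beta'(t)/\alpha'(t)$ lies between $c/\log y$ and $C\log y$. Together with \eqref{reg} this gives
\begin{equation}\label{ell}
H'(y)\to\infty,\qquad\ell(y)=O(\log y),\qquad\ell'(y)=O\!\left(\frac{\log y}{y}\right),\qquad y\to\infty,
\end{equation}
and, for large $j$ and $|y-2\pi j|\leq4\pi$,
\begin{equation}\label{hj}
ch_j\leq e^{\ell(y)}\leq Ch_j,\qquad\frac{ch_j}{\log j}\leq H'(y)\leq Ch_j\log j .
\end{equation}

Next we choose the numbers of zeros and poles to be inserted. Define $t_j$ for $j\geq1$ by $e^{\alpha(t_j)}=2\pi j$. With a large $j_0$, put $L_j=0$ for $0\leq j<j_0$ and
$$L_j=\left\lfloor\frac{H(2\pi j)}{2\pi}\right\rfloor-j,\qquad j\geq j_0 .$$
The integers $d_j=L_j-L_{j-1}$ are non-negative and tend to $\infty$, and $d_j=O(h_j\log j)$. Let $P_0=0$ and
\begin{equation}\label{Pj}
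P_j=\min\left\{P_{j-1}+\lfloor d_j/2\rfloor,\ \lfloor e^{\nu(t_j)}\rfloor-1\right\}.
\end{equation}
Then $0\leq P_j-P_{j-1}\leq d_j/2$. We set
$$m_0=0,\qquad m_{2j-1}=P_j-P_{j-1},\qquad m_{2j}=d_j-m_{2j-1},\qquad m_{-k}=m_k .$$
Writing $L(t)=L_j$ and $P(t)=P_j$ for $t_j\leq t<t_{j+1}$, we have
\begin{equation}\label{LP}
L(t)\sim\frac{e^{\beta(t)}}{2\pi},\qquad P(t)\leq\frac{L(t)}2,\qquad\log^+P\approx\nu .
\end{equation}
Only the relation $\nu\preceq\log^+P$ needs an argument. If the minimum in \eqref{Pj} equals the second term for some $j$ with $t-1<t_j\leq t$, then $P(t)\geq e^{\nu(t-1)}-2$. Otherwise $P(t)\geq(L(t)-L(t-1))/3\geq ce^{\beta(t)}$ for large~$t$. Since $\nu\preceq\beta$, the relation follows.

\subsection{The surface}\label{surface}

Consider the intervals $I_k=[s_k,s_k+2\pi m_k]$, $k\in\Z$, where $s_0=0$ and $s_{k+1}=s_k+2\pi m_k+\pi$. Let $y(s)$ be the continuous function which equals $k\pi$ on $I_k$ and has slope $1$ between these intervals. Put $\sigma(x)=\log(\exp e^x-1)$. This is an increasing diffeomorphism of $\R$, and
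\begin{equation}\label{sigma}
\max\{1,e^x\}\leq\sigma'(x)=\frac{e^x}{1-\exp(-e^x)}\leq1+e^x .
\end{equation}
On the plane $X$ with coordinates $(x,s)$ we define
$$G(x,s)=\begin{cases}
\exp e^{x+iy(s)},& s\notin\bigcup_kI_k,\\[2pt]
\left(1+e^{\sigma(x)+i(s-s_k)}\right)^{(-1)^k},& s\in I_k .
\end{cases}$$
We call the sets $\R\times I_k$ the \emph{inserted} strips, and the strips between them the \emph{original} ones. On the boundary of $\R\times I_k$ both formulas give $\exp((-1)^ke^x)$. On each closed strip $G$ is the restriction of an orientation-preserving local diffeomorphism into the sphere. Hence $G$ is a local homeomorphism, and it is locally bi-Lipschitz. We give $X$ the conformal structure which makes $G$ holomorphic. Then $x+iy(s)$ is a conformal coordinate in the original strips, and $\sigma(x)+is$ is one in the inserted strips. So the Dirichlet integral on $X$ is
$$D(\varphi;\Omega)=\iint_\Omega\left(\kappa^{-1}|\varphi_x|^2+\kappa|\varphi_s|^2\right)dx\,ds,$$
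where $\kappa=1$ in the original strips and $\kappa=\sigma'(x)$ in the inserted ones.

The strip $\R\times I_k$ contains $m_k$ zeros of $G$ if $k$ is even, and $m_k$ poles if $k$ is odd. They lie on the line $x=\log\log2<0$, and $G$ has no other zeros or poles. The interval
$$K_j=[2\pi(j-1+L_{j-1}),\,2\pi(j+L_j)],\qquad j\geq1,$$
consists of $I_{2j-1}$, $I_{2j}$ and two intervals of length~$\pi$. By the choice of $L_j$ and \eqref{hj} we have, for large $j$ and $s\in K_j$,
\begin{equation}\label{cell}
|y(s)-2\pi j|\leq4\pi,\qquad|\eta(s)-2\pi j|\leq4\pi,\qquad\eta'(s)\leq\min\left\{1,\frac{C\log j}{h_j}\right\}.
\end{equation}

\subsection{The comparison map}

For $t\in\R$ and $|\phi|\leq\pi/2$ put
\begin{align*}
q\left(e^{\alpha(t)+i\phi}\right)&=\exp\left(t+2i\phi\,\omega(t)/\pi\right),\\
p\left(-e^{\beta(t)+i\phi}\right)&=-\exp\left(t+2i\phi\,(\pi-\omega(t))/\pi\right),
\end{align*}
and let $p(0)=q(0)=0$. Then $q$ maps the closed right half-plane homeomorphically onto $\{e^{t+i\theta}\colon|\theta|\leq\omega(t)\}\cup\{0\}$, and $p$ maps the closed left half-plane homeomorphically onto the closure of the complement. We have $p(is)=q(i\eta(s))$ for $s\in\R$. With $t=\log|q(\zeta)|$, differentiation gives
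\begin{equation}\label{grad}
\bigl|\nabla\log|q(\zeta)|\bigr|=\frac{2\omega(t)}{\pi|\zeta|},\qquad|\nabla\arg q(\zeta)|\leq\frac{2\omega(t)}{\pi|\zeta|}\sqrt{1+\omega'(t)^2},
\end{equation}
and the same holds for $p$, with $\pi-\omega$ in place of~$\omega$. In particular, these gradients are $O(1/|\zeta|)$. The Dirichlet integrals of $\log|q|$ and $\arg q$ over $\{b<\log|q|<b'\}$ are at most $\int_b^{b'}2\omega\,dt$ and $\int_b^{b'}2\omega(1+(\omega')^2)\,dt$. Adding the corresponding integrals for $p$ we obtain at most
\begin{equation}\label{model}
2\pi(b'-b)\qquad\text{and}\qquad2\pi\int_b^{b'}\left(1+(\omega')^2\right)dt,
\end{equation}
respectively.

For $x\geq0$ let
$$\xi=\max\{x-\ell(y(s)),0\},\qquad\chi=\min\{\xi,1\},$$
$$\zeta(x,s)=\xi+i\bigl((1-\chi)\eta(s)+\chi y(s)\bigr).$$
We define $Z\colon X\to\C$ by
$$Z(x,s)=\begin{cases}p(x+is),&x\leq0,\\ q(\zeta(x,s)),&x\geq0.\end{cases}$$
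The two formulas agree for $x=0$. The map $Z$ is locally Lipschitz, proper and surjective. It equals $x+is$ near the origin and has no other zero. For fixed $\xi<1$ the function $\im\zeta$ is strictly increasing in~$s$. It follows that the preimage of a point is a point, a horizontal segment (on which $\xi=0$) or a vertical segment $\{x\}\times I_k$. As all these sets are connected, the preimage of every circle is compact and connected.

Let $u=\log|Z|$ and $v=\arg Z$. The gradient of $v$ is single-valued, and $v$ changes by $\pm2\pi$ along every Jordan curve surrounding the origin.

\begin{lemma}\label{lem2}
There is a constant $C$ such that
\begin{equation}\label{Du}
D(u;\{b<u<b'\})\leq2\pi(b'-b)+C,\qquad0\leq b<b'.
\end{equation}
Moreover,
\begin{equation}\label{Dv}
D(v;\{0<u<b\})\leq2\pi b+o(b),\qquad b\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{reg} it suffices to show that the Dirichlet integrals of $u$ and $v$ exceed the bounds \eqref{model} by at most a constant. Note that $u>0$ means $|x+is|>1$ if $x\leq0$ and $|\zeta|>1$ if $x\geq0$. We divide $X$ into three parts.

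The first part is the half-plane $x<0$. There $1\leq\kappa\leq1+e^x$ by \eqref{sigma}. So its contribution exceeds that of $p$ to \eqref{model} by at most
$$C\iint_{x<0,\ x^2+s^2>1}\frac{e^x\,dx\,ds}{x^2+s^2}<\infty .$$

The second part consists of the points of the original strips with $x>0$ and $\xi>1$. There $\zeta=x-\ell(y)+iy$ is an injective, area-preserving function of the conformal coordinate $x+iy$, and its differential has norm at most $1+|\ell'(y)|$. By \eqref{ell} and \eqref{grad}, the contribution of this part exceeds that of $q$ to \eqref{model} by at most
$$C\iint_{\xi>1}\frac{|\ell'(y)|\,d\xi\,dy}{\xi^2+y^2}\leq C\int_{-\infty}^\infty\frac{\log(2+|y|)}{(1+|y|)^2}\,dy<\infty .$$

The third part is the rest of the half-plane $x>0$. Let $\Omega_j$ be its subset where $s\in K_j$. We estimate $D(\zeta;\Omega_j)$ for large~$j$. The original strips meet $\Omega_j$ in a set of area $O(\log j)$, on which $\zeta_x$ and $\zeta_s$ are bounded by \eqref{ell} and \eqref{cell}. The two inserted strips have total height $2\pi d_j=O(h_j\log j)$. On each of them $y$ and $\ell=\ell(y)$ are constant. Thus $\zeta_x$ vanishes for $x<\ell$ and is bounded for $x>\ell$, while $\zeta_s=i(1-\chi)\eta'(s)$ vanishes for $x>\ell+1$. By \eqref{hj}, \eqref{sigma} and \eqref{cell}, each of these strips contributes at most
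$$Ch_j\log j\left(\int_\ell^\infty e^{-x}\,dx+\frac{\log^2j}{h_j^2}\int_0^{\ell+1}e^x\,dx\right)=O(\log^3j).$$
Hence $D(\zeta;\Omega_j)=O(\log^3j)$. The same computation shows that $D(\zeta;\Omega_j)$ is finite for every~$j$. Since $|\zeta|\geq cj$ on $\Omega_j\cap\{u>0\}$, we deduce from \eqref{grad} that the Dirichlet integrals of $u$ and $v$ over this set are $O(j^{-2}\log^3(j+1))$. These bounds have a finite sum, and the region $s<0$ is symmetric.
\end{proof}

By the uniformization theorem there is a conformal map $\psi$ of $X$ onto the plane or the unit disk, with $\psi(0,0)=0$.

\begin{lemma}\label{lem3}
We have $\psi(X)=\C$, and $\log|\psi|\sim u$ as $u\to\infty$.
\end{lemma}

\begin{proof}
We regard $u$ and $v$ as functions of $z=\psi(x,s)$. Let $r(b)$ and $R(b)$ be the minimum and the maximum of $|z|$ on the compact connected set $\{u=b\}$. Then $u<b$ for $|z|<r(b)$ and $u>b$ for $|z|>R(b)$, and $r(b)$ and $R(b)$ increase with~$b$. We apply the Cauchy--Schwarz inequality three times.

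If $R(0)<r<r(b)$, then the circle $|z|=r$ lies in $\{0<u<b\}$, and $\int|\nabla v|^2|dz|\geq2\pi/r$ on it. Integrating in $r$ and using \eqref{Dv} we find that
\begin{equation}\label{la1}
\log r(b)\leq b+o(b).
\end{equation}

Every ray from the origin contains a segment in $r(0)\leq|z|\leq R(b)$ on which $0<u<b$ and along which $u$ passes from $0$ to~$b$. On this segment $\int|\nabla u|^2r\,dr\geq b^2/\log(R(b)/r(0))$. Integrating over all directions and using \eqref{Du} we obtain
\begin{equation}\label{la2}
\log R(b)\geq b-O(1).
\end{equation}
In particular $\psi(X)=\C$.

Finally, if $r(b+1)<r<R(b)$, then the circle $|z|=r$ meets both $\{u=b\}$ and $\{u=b+1\}$, because these sets are connected. So it contains an arc in $\{b<u<b+1\}$ on which $\int|\nabla u|^2|dz|\geq1/(2\pi r)$. Now \eqref{Du} yields $R(b)\leq Cr(b+1)$. Combined with \eqref{la1} and \eqref{la2}, this gives $\log r(b)\sim\log R(b)\sim b$.
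\end{proof}

\subsection{Completion of the proof}

The function $F=G\circ\psi^{-1}$ is meromorphic and locally univalent in~$\C$. Since $G(x,-s)=\overline{G(x,s)}$, we can choose $\psi$ so that $F$ is real and $F'>0$ on~$\R$. The associated functions $A$, $w_1$ and $w_2$ are then real.

The inverses of $\alpha$ and $\beta$ are Lipschitz. So by \eqref{cell}, at a zero or pole of $G$ with $|s|\in K_j$ we have
$$u=\beta^{-1}(\log|s|)+o(1)=\alpha^{-1}(\log\eta(|s|))+o(1)=t_j+o(1).$$
There are $2P_j$ poles and $2(L_j-P_j)$ zeros with $|s|\in K_1\cup\dots\cup K_j$. Hence \eqref{LP} and Lemma~\ref{lem3} give
$$\nu_{w_1}\approx\nu\qquad\text{and}\qquad\nu_{w_2}\approx\beta .$$
If $\nu=0$, then all $P_j$ vanish and $w_1$ has no zeros.

To find the growth of $F$, we count the solutions of $G=-1$ with $u\leq t$. All solutions have $x>0$, so this condition means that $|\zeta|\leq R:=e^{\alpha(t)}$. In the original strips the solutions are the points with
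$$y=\pi/2+k\pi,\qquad x=\log((2l+1)\pi),\qquad k,l\in\Z,\ l\geq0.$$
Those with $k=0$ already contribute at least $e^{R-O(1)}$. On the other hand, $|\zeta|\leq R$ implies that $|y|\leq R+O(1)$ and $x\leq R+O(\log R)$. Thus the original strips contribute at most $e^{R+O(\log R)}$. The strip $\R\times I_k$ contains $m_k$ solutions, on the line $x=\log\log3$, so the inserted strips contribute at most $R^{O(1)}$. Using Lemma~\ref{lem3} we conclude that
$$\log\log n(e^t,-1,F)\approx\alpha(t).$$
The counting functions of the zeros and poles of $F$ have finite order. So the two fundamental theorems of Nevanlinna, applied with the values $0$, $\infty$ and $-1$, yield $\log^+\tau_F\approx\alpha$. By \eqref{hyper} we have $\tau_A\approx\alpha$, and in particular $A$ is transcendental. Finally, \eqref{TE} gives $\tau_E\approx\beta$. This proves Theorem~\ref{thm2}.

\section{Proof of Theorem \ref{thm1}}

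\subsection{Necessity}\label{nec}

Suppose that $\lambda_2<\infty$, and write $E=\Pi e^g$ with a canonical product $\Pi$ of order~$\lambda_2$. If $g$ is transcendental, then $\mu(E)=\infty$, and $\mu(A)=\infty$ by \eqref{TE}. If $g$ is a polynomial of degree $N>\lambda_2$, then \eqref{TE} and \eqref{TA} give $\mu(A)=\rho(A)=N$. In both cases (b) holds.

In the remaining case $\rho(E)=\lambda_2$, and $\rho\leq\lambda_2$ by \eqref{TA}. Take $(\alpha,\beta)$ from Theorem~\ref{thm2}(i). By \eqref{adm} and convexity, $t/\alpha(t)+t/\beta(t)\leq2$ for all $t>0$. Letting $t\to\infty$ along a sequence on which $\alpha(t)/t\to\mu$, we obtain~(a).

\subsection{Sufficiency of (a)}

Let $\alpha$ be continuous, equal to $\mu t$ on $[0,1]$, and linear on each interval $[n!,(n+1)!]$, $n\geq1$, with slope $\mu$ for even $n$ and slope $\rho$ for odd~$n$. The lower and upper limits of $\alpha(t)/t$ are $\mu$ and~$\rho$. Put $\beta(t)=\lambda_2t$ and $\nu(t)=\lambda_1t$. By (a) the pair $(\alpha,\beta)$ is admissible, and Theorem~\ref{thm2}(ii) applies.

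\subsection{Sufficiency of (b)}

We may assume that $\lambda_2<\infty$, as (c) is treated below.

For $\mu=\rho=\infty$ we use interpolation, as in \cite{Shen2}. Take disjoint discrete sets $S_1,S_2\subset\C\setminus\R$, symmetric with respect to $\R$ and with exponents of convergence $\lambda_1,\lambda_2$, where $S_j$ is empty if $\lambda_j=0$. Let $\Pi$ be the canonical product with simple zeros at $S_1\cup S_2$. There is a real entire function $g$ with $\Pi'e^g=(-1)^j$ on~$S_j$. Adding $\Pi(z)e^z$ if necessary, we can assume that $g$ is transcendental. Put $E=\Pi e^g$. Then $F(z)=\exp\int_0^zd\zeta/E(\zeta)$ is meromorphic and locally univalent, with poles at $S_1$ and zeros at~$S_2$, and $F'>0$ on~$\R$. As we saw in Section~\ref{nec}, $\mu(A)=\infty$.

Now let $\mu=\rho=N$ be a positive integer. In view of (a) we may assume that $\lambda_2<N$. Apart from the reality of the functions, this case is due to Zhang \cite{Z2}. We include a short proof based on the insertion of strips.

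Let $\Sigma_k=\{\zeta\colon|\im\zeta-k\pi|\leq\pi/2\}$. Consider the function $G$ of Section~\ref{surface}, with $m_k=1$, on the set where $|y(s)-k\pi|\leq\pi/2$. This set consists of one inserted strip and halves of two original ones. We map it onto $\Sigma_k$, preserving $x$ and linearly in $s$ on each of the three pieces, so that the inserted strip goes to
$$|\im\zeta-k\pi|\leq\delta(x):=\frac1{1+e^x}.$$
Since $|\delta'|\leq\delta<1$, and $\frac12\leq\delta\sigma'\leq1$ by \eqref{sigma}, this homeomorphism is quasiconformal, with dilatation independent of~$k$. It carries $G$ to a quasiregular local homeomorphism $G_k$ of $\Sigma_k$ into the sphere which equals $\exp e^\zeta$ on $\partial\Sigma_k$. The map $G_k$ has one zero and no pole if $k$ is even, and one pole and no zero if $k$ is odd; this point is at a bounded distance from $k\pi i$. For every $a$, the $a$-points of $G_k$ are those of $\exp e^\zeta$, moved by at most $\pi$, together with at most one new point.

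Let $f(z)=\int_0^z\exp(\zeta^N)\,d\zeta$ and $F_0=e^f$, and let $\gamma$ be the limit of $f$ along the ray $\arg z=\pi/N$. Integration by parts shows that for $-\pi/4\leq N\arg z\leq5\pi/4$ a branch of $\varphi=\log(f-\gamma)$ satisfies
$$\varphi(z)=z^N-\log\left(Nz^{N-1}\right)+o(1),\qquad z\to\infty .$$
By Rouch\'e's theorem, $\varphi$ has an inverse branch $z=\varphi^{-1}(\zeta)$ in a half-plane $\im\zeta>y_0$, with $z^N\sim\zeta$ and $\im z^N=\im\zeta+O(1)$. For large $y_0$ its image lies in the sector $0<\arg z<\pi/N$. In this image $F_0=e^\gamma\exp e^\varphi$ and $z\varphi'(z)/\varphi(z)\to N$.

Let $k$ run through the odd numbers $2\lfloor n^{N/\lambda_1}\rfloor+1$ and the even numbers $2\lfloor n^{N/\lambda_2}\rfloor$, for all large~$n$, where a sequence is omitted if its $\lambda_j$ is zero. We replace $F_0$ by $e^\gamma G_k\circ\varphi$ in $\varphi^{-1}(\Sigma_k)$, and make the symmetric change in the lower half-plane. This gives a quasiregular local homeomorphism $U$ of the plane into the sphere. The integral of $|z|^{-2}$ over $\varphi^{-1}(\Sigma_k)$ is $O(1/k)$, and the sum of $1/k$ over the chosen $k$ is finite because $\lambda_j<N$. So $U$ is meromorphic outside a set of finite logarithmic area. As in \cite{BE1}, the existence theorem for the Beltrami equation and the Teichm\"uller--Wittich--Belinskii theorem \cite[\S\S V.1, V.6]{LV} now give a quasiconformal map $\psi$ with $\psi(z)\sim z$ at $\infty$ for which $F=U\circ\psi^{-1}$ is meromorphic. By symmetry we may take $\psi$ to commute with complex conjugation.

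The function $F$ is real and locally univalent, and $F'>0$ on $\R$. The pole or zero which comes from $\Sigma_k$ has modulus comparable to $k^{1/N}$. Thus $\lambda(w_j)=\lambda_j$. For large $r$ we have
$$n(r/2,1,F_0)\leq n(r,1,F)\leq n(2r,1,F_0)+O(r^N).$$
Applying the fundamental theorems to $F$ and $F_0$, with the values $0$, $\infty$ and~$1$, we obtain $\log^+\tau_F\approx\log^+\tau_{F_0}\approx Nt$. By \eqref{hyper}, $\mu(A)=\rho(A)=N$.

\subsection{Sufficiency of (c)}\label{secc}

If three pairwise linearly independent solutions have finite exponents of convergence, then $F$ has finite order by the second fundamental theorem, and $A$ is a polynomial. So for real transcendental $A$, all real solutions have infinite exponent, except for the multiples of at most two of them. It therefore suffices to prove the following.

\begin{lemma}\label{lem4}
Let $0\leq\mu\leq\rho\leq\infty$ and $0\leq\lambda<\infty$. There is a real transcendental entire function $A$ with $\mu(A)=\mu$ and $\rho(A)=\rho$ such that \eqref{DE} has a real solution $w$ with $\lambda(w)=\lambda$. If $\lambda=0$, then $w$ can be taken free of zeros.
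\end{lemma}

\begin{proof}
There is a transcendental entire function $h_0$ of lower order $\mu$ and order $\rho$; see, e.g., \cite{Clunie}. Replacing its Taylor coefficients by their moduli, we may assume that they are non-negative. Put
$$c_n=4^n,\qquad h(z)=h_0(z)\prod_{n=1}^\infty\left(1-\frac z{c_n}\right),\qquad g(z)=\int_0^zh(\zeta)\,d\zeta .$$
The product has order $0$, so $g$ has lower order $\mu$ and order~$\rho$. For odd $n$ and real $x$ with $|x-c_n|\leq1$, the factors other than the $n$-th have a product bounded below by a positive constant. Hence
\begin{equation}\label{well}
(x-c_n)h(x)\leq-c\,(x-c_n)^2\,\frac{h_0(c_n-1)}{c_n}.
\end{equation}

We shall find a real entire function $\Pi$ of finite order, with $\lambda(\Pi)=\lambda$, such that $w=\Pi e^g$ makes $A=-w''/w$ entire. This will prove the lemma. Indeed, $w$ then has infinite order, so $A$ is transcendental, and \eqref{hyper} and the Borel--Carath\'eodory inequality give $\tau_A\approx\log^+\tau_w\approx\tau_g$. For $\lambda=0$ we take $\Pi=1$.

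Let $\lambda>0$ and fix an integer $d>\lambda$. From now on $m$ and $n$ run through the odd integers greater than a large number $n_0$. Put
$$k_n=\lfloor c_n^\lambda\rfloor,\qquad J_n=\left[c_n-\frac1{k_n},c_n+\frac1{k_n}\right],\qquad Q_n(z)=k_n\sum_{l=1}^d\frac1l\left(\frac z{c_n}\right)^l .$$
For an integer $L$ let $g_L=g+\sum_{n\leq L}Q_n$. We place $k_n$ points $a_i$ in each $J_n$ with $n\leq L$, so as to maximize
$$V=\sum_ig_L(a_i)+\sum_{i<j}\log|a_i-a_j| .$$
The maximum is attained, at a configuration of distinct points. We claim that if $n_0$ is large, independently of $L$, then no $a_i$ is an endpoint of its interval.

For $x\in J_n$ we have $Q_n'(x)=O(k_n/c_n)$ and, for $m\neq n$,
$$Q_m'(x)+\sum_{a_j\in J_m}\frac1{x-a_j}=\frac{k_m(x/c_m)^d}{x-c_m}+O(c_m^{-2}).$$
As $d>\lambda$, summation over $m$ gives, for $a_i\in J_n$,
$$\frac{\partial V}{\partial a_i}=h(a_i)+\sum_{a_j\in J_n,\ j\neq i}\frac1{a_i-a_j}+O(c_n^d),$$
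uniformly in $L$ and~$n_0$. At the maximum we have $(a_i-c_n)\,\partial V/\partial a_i\geq0$, whether or not $a_i$ is an endpoint. Adding these inequalities for all $a_i\in J_n$ we obtain
$$0\leq\sum_{a_i\in J_n}(a_i-c_n)h(a_i)+\frac{k_n(k_n-1)}2+O(c_n^d).$$
By \eqref{well} all terms of the sum are non-positive, and an endpoint would contribute at most $-c\,h_0(c_n-1)/(c_nk_n^2)$. This is impossible for large $n$, since $h_0(x)$ grows faster than every power of~$x$. The claim follows.

Thus all $\partial V/\partial a_i$ vanish. The function
$$W_L(z)=e^{g_L(z)}\prod_{n\leq L}\ \prod_{a_i\in J_n}\frac{a_i-z}{c_n}$$
has simple zeros and satisfies $W_L''(a_i)/(2W_L'(a_i))=\partial V/\partial a_i=0$. Hence $W_L''/W_L$ is entire. The factor of $W_Le^{-g}$ which belongs to $J_n$ can be written as
$$\left(1-\frac z{c_n}\right)^{k_n}e^{Q_n(z)}\cdot\prod_{a_i\in J_n}\left(1+\frac{a_i-c_n}{c_n-z}\right).$$
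The first part is the $k_n$-th power of a Weierstrass primary factor of genus $d$, and these parts form a convergent product of finite order. The second part differs from $1$ by at most $\exp(1/|z-c_n|)-1$. Let $L\to\infty$ along a subsequence for which the points in each $J_n$ converge. Then $W_L\to w=\Pi e^g$ locally uniformly, where $\Pi$ is real and entire, has $k_n$ zeros in $J_n$ and has no others. So $\lambda(\Pi)=\lambda$. On the circles $|z|=2\cdot4^l$ the product of the second parts is bounded, and thus $\Pi$ has finite order. Finally, $W_L''/W_L\to w''/w$ uniformly on each of these circles. By the maximum principle the convergence is locally uniform in the plane, and so $w''/w$ is entire.
\end{proof}

\section{Remarks}

\begin{remark}
As noted in Section~\ref{secc}, for transcendental $A$ the function $w\mapsto\lambda(w)$ is finite on at most two one-dimensional subspaces of the space of solutions. Theorem~\ref{thm1} therefore describes the possible exponents of convergence of all solutions of \eqref{DE} at once.
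\end{remark}

\begin{remark}
The examples of \cite{BE2} which give equality in \eqref{rossi} have $\mu(A)=\rho(A)$. Equality in Huang's form of the inequality does not force this. For instance, by Theorem~\ref{thm1} we can have $\mu(A)=\frac34$ and $\rho(A)=\lambda(E)=\frac32$. Also, the examples of \cite{BE1} with $\lambda(E)=\rho(A)$ owe their non-integer order to spiraling. Our examples are symmetric with respect to the real axis.
\end{remark}

\begin{remark}
Lemma~\ref{lem3} controls the uniformizing map only on a logarithmic scale. This is all that Theorems~\ref{thm1} and~\ref{thm2} require, but it does not give asymptotic formulas for $\log|A|$ and $\log|E|$ of the kind proved in \cite{BE2} for the extremal case of \eqref{rossi}.
\end{remark}

\end{document}
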